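\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,mathtools}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\aff}{R}
\DeclareMathOperator{\vN}{N}
\DeclareMathOperator{\Pro}{P}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\UCB}{UCB}
\DeclareMathOperator{\rk}{rk}
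\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\free}{F}

\begin{document}

\setlist{noitemsep}

\title[Property Gamma and continuous rings]{Property Gamma and amenability \\ of unit groups of continuous rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unit group of the ring of operators affiliated with a $\mathrm{II}_{1}$ factor $M$ is amenable in the rank topology if and only if $M$ has property~$\Gamma$, in which case the group is extremely amenable. The same holds for the topology of convergence in measure. In particular, the hyperfinite $\mathrm{II}_{1}$ factor gives rise to an extremely amenable unit group. This answers a question of Schneider. The proof converts approximate commutation in the trace norm into approximate invariance in the rank metric, by means of one perturbation of small rank that is adapted to infinitely many scales at once.
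\end{abstract}

\maketitle

\section{Introduction}

Continuous rings were introduced by von Neumann~\cite{VonNeumannBook} as the coordinate rings of his continuous geometries. Every irreducible, continuous ring $R$ has a unique rank function $\rk \colon R \to [0,1]$. The formula $(a,b) \mapsto \rk(a-b)$ defines a bi-invariant metric on the unit group $\GL(R)$, and we write $\GL(R)_{\rk}$ for the resulting topological group. The examples that motivated the theory come from operator algebras: for a $\mathrm{II}_{1}$ factor $M$, the closed, densely defined operators affiliated with $M$ form a non-discrete irreducible, continuous ring $\aff(M)$~\cite{MurrayVonNeumann}.

The study of the dynamics of these groups began with Carderi and Thom~\cite{CarderiThom}. They proved that the unit group of the rank completion of $\varinjlim \Mat_{2^{n}}(F)$ is extremely amenable for every finite field $F$. Jiang~\cite[Thm.~7.3]{Jiang} extended this to locally finite coefficient rings. For an arbitrary non-discrete irreducible, continuous ring $R$, Schneider~\cite{SchneiderGAFA} showed that the extremely amenable subgroups of $\GL(R)_{\rk}$ have dense union, and Schneider and Thom~\cite{SchneiderThom} showed that $\GL(R)_{\rk}$ has no non-trivial continuous unitary representations. In the other direction, Schneider~\cite{SchneiderIMRN} proved that $\GL(\aff(M))_{\rk}$ is non-amenable if $M = \vN(G)$ is the von Neumann algebra of a group $G$ that is not inner amenable. He asked whether this group is amenable for any $\mathrm{II}_{1}$ factor $M$ at all~\cite[Rem.~5.12(2)]{SchneiderIMRN}.

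We determine exactly for which factors this is the case. The answer is given by property~$\Gamma$, the invariant that Murray and von Neumann~\cite{MurrayVonNeumannIV} used to tell the hyperfinite factor from the free group factors. No separability is assumed.

\begin{mthm}[Theorem~\ref{theorem:main}] Let $M$ be a $\mathrm{II}_{1}$ factor and let $t \in (0,1)$. The following are equivalent. \begin{itemize}
	\item[$(1)$] $M$ has property~$\Gamma$.
	\item[$(2)$] $\GL(\aff(M))_{\rk}$ is extremely amenable.
	\item[$(3)$] $\GL(\aff(M))_{\rk}$ is amenable.
	\item[$(4)$] $\GL(\aff(M))$ is amenable in the topology of convergence in measure.
	\item[$(5)$] The action of $\U(M)$ on the space of projections of trace $t$, equipped with the trace metric, is Eymard--Greenleaf amenable.
\end{itemize} \end{mthm}

Thus the unit group is extremely amenable for the hyperfinite $\mathrm{II}_{1}$ factor, for all McDuff factors, and also for the non-McDuff factors with property~$\Gamma$. The theorem shows that the four conditions in the chain of implications of~\cite[Lem.~4.8]{SchneiderIMRN} are equivalent for $0<t<1$. It contains the main result of that paper, since property~$\Gamma$ of $\vN(G)$ forces $G$ to be inner amenable~\cite{effros}. Condition~(4) should be compared with the situation for the closed subgroup $\U(M)$, which is amenable in the same topology only if $M$ is injective~\cite{Harpe,GiordanoPestov}.

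The substance of the theorem is the implication (1)$\Longrightarrow$(3). The obstacle is that property~$\Gamma$ provides commutators of small trace norm, and these may well have full rank. Our argument has three parts. First, a combinatorial construction yields F\o lner sets, up to errors of small rank, for units that commute \emph{exactly} with a large diagonal algebra (Proposition~\ref{proposition:diagonal}). A variant of it removes nilpotent perturbations of certain permutation matrices (Proposition~\ref{proposition:nilpotent}). Property~$\Gamma$ allows us to approximate given units $g$ by a sequence $g^{(j)}$ to which the first of these results applies, but the resulting F\o lner sets need not converge. The second part repairs this. We construct a perturbation $G(g)$ of $g$, of small fixed rank, such that $G(g^{(j)})$ and $G(g^{(j+1)})$ are equivalent up to an error whose rank is \emph{summable} in $j$ (Proposition~\ref{proposition:perturbation}). The key point is that a single element close to~$1$ in norm can be close in rank to a strictly triangular matrix in each of infinitely many tensor factors. In the third part, the equivalences are multiplied up to a limit, which is in general an unbounded operator (Theorem~\ref{theorem:amenable}).

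The last step is an approximate intertwining in the spirit of Elliott~\cite{Elliott}, and our use of matrix subalgebras with asymptotically central diagonals has a precedent in~\cite[Sect.~5]{CPSS}. The passage from amenability to extreme amenability is due to Schneider and Thom~\cite{SchneiderThom}. The short way back from (3) to (1) follows the strategy of~\cite{SchneiderIMRN}, with a hypertrace in the sense of Connes~\cite{Connes76} taking the place of an inner invariant mean.

Section~\ref{section:background} fixes notation and records a criterion for amenability. Section~\ref{section:heights} contains the combinatorial construction, which is turned into statements about matrices in Section~\ref{section:intertwining}. The perturbation is built in Section~\ref{section:perturbation}. Property~$\Gamma$ enters in Section~\ref{section:gamma}, where we prove the Main Theorem and apply it to group von Neumann algebras.

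\section{Amenability and affiliated operators}\label{section:background}

For a uniform space $X$, let $\UCB(X)$ be the algebra of bounded, uniformly continuous real functions on $X$. An action of a group on $X$ by uniform isomorphisms is \emph{Eymard--Greenleaf amenable} if $\UCB(X)$ has an invariant mean~\cite[Def.~3.5.9]{PestovBook}. A topological group is \emph{amenable} if its left translation action on itself is Eymard--Greenleaf amenable for the right uniformity. Equivalently, each of its continuous actions on a non-empty compact Hausdorff space preserves a regular Borel probability measure~\cite[Thm.~4.2]{rickert}. The group is \emph{extremely amenable} if each such action has a fixed point.

\begin{thm}[Schneider \& Thom~{\cite[Cor.~1.2]{SchneiderThom}}]\label{theorem:whirly} Let $R$ be a non-discrete irreducible, continuous ring. If $\GL(R)_{\rk}$ acts continuously on a compact Hausdorff space, then the support of every invariant regular Borel probability measure consists of fixed points. In particular, if $\GL(R)_{\rk}$ is amenable, then it is extremely amenable. \end{thm}

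Let $M$ be a $\mathrm{II}_{1}$ factor with tracial state $\tr$, and put $\Vert a \Vert_{2} \defeq \tr(a^{\ast}a)^{1/2}$ for $a \in M$. We write $\U(M)$ for the unitary group and $\Pro_{t}(M)$ for the set of projections of trace $t$. The latter carries the trace metric $(p,q) \mapsto \Vert p-q \Vert_{2}$ and the conjugation action of $\U(M)$. The ring $R \defeq \aff(M)$ is non-discrete, irreducible and continuous, and the rank of $a \in R$ is the trace of its range projection (see~\cite[Sect.~4]{SchneiderIMRN}). We have \begin{displaymath}
	\rk(a+b) \leq \rk(a) + \rk(b), \qquad \rk(ab) \leq \min \{ \rk(a), \rk(b) \} \qquad (a,b \in R),
\end{displaymath} and $\Vert a \Vert_{2}^{2} \leq \Vert a \Vert^{2}\rk(a)$ for $a \in M$. We abbreviate \begin{displaymath}
	a \approx_{\epsilon} b \quad :\Longleftrightarrow \quad \rk(a-b) \leq \epsilon .
\end{displaymath} This relation is preserved under multiplication by any element from either side.

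\begin{remark}\label{remark:measure} The sets \begin{displaymath}
	V_{\delta} \, \defeq \, \{ b+c \mid b \in M, \, c \in R, \, \Vert b \Vert < \delta, \, \rk(c) < \delta \} \qquad (\delta > 0)
\end{displaymath} form a neighbourhood basis at $0$ for the topology of \emph{convergence in measure}, which makes $R$ a complete, metrizable topological algebra~\cite{Nelson}. By Chebyshev's inequality, every $\Vert \cdot \Vert_{2}$-Cauchy sequence in $M$ is Cauchy in measure. If $a = 1+b+c \in \GL(R)$ with $\Vert b \Vert < \delta \leq 1/2$ and $\rk(c) < \delta$, then $a^{-1} = (1+b)^{-1} - a^{-1}c(1+b)^{-1} \in 1 + V_{2\delta}$. Hence convergence in measure defines a group topology on $\GL(R)$, and this topology is coarser than the rank topology. \end{remark}

\begin{lem}\label{lemma:closed} For every $\epsilon \geq 0$, the set $\{ a \in R \mid \rk(a) \leq \epsilon \}$ is closed with respect to convergence in measure. \end{lem}

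\begin{proof} Let $a$ belong to the closure, let $0 < \delta < \lambda < 1$, and let $p$ be the spectral projection of $\vert a \vert$ for the interval $[\lambda,\lambda^{-1}]$. Write $a = b+c$ with $\Vert b \Vert < \delta$ and $\rk(c) < \epsilon + \delta$. The operator $cp = ap - bp$ is bounded, and it is injective on the range of $p$. Hence $\tr(p) = \rk(cp) < \epsilon + \delta$. Letting $\lambda \to 0$, we get $\rk(a) \leq \epsilon$. \end{proof}

For a finite non-empty set $\Sigma$, we denote by $\free(\Sigma)$ the free group over $\Sigma$ and by $\vert \cdot \vert$ its word length. We put $\Sigma^{\pm} \defeq \Sigma \cup \Sigma^{-1}$. Furthermore, let \begin{displaymath}
	B_{M} \, \defeq \, \left\{ g \in M \mid \Vert g-1 \Vert \leq \tfrac{1}{2} \right\} \, \subseteq \, \GL(M) .
\end{displaymath}

\begin{lem}\label{lemma:criterion} Suppose that, for every finite non-empty set $\Sigma$, every $g \in B_{M}^{\Sigma}$ and every $\epsilon > 0$, there exist a finite non-empty $\free(\Sigma)$-set $S$ and elements $x_{v} \in \GL(R)$ $(v \in S)$ such that \begin{displaymath}
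	\forall s \in \Sigma \ \forall v \in S \colon \qquad g_{s}x_{v} \, \approx_{\epsilon} \, x_{sv} .
\end{displaymath} Then $\GL(R)_{\rk}$ is amenable. \end{lem}

\begin{proof} The right uniformity of $\GL(R)_{\rk}$ is that of the rank metric. Consider the means $f \mapsto \vert S \vert^{-1}\sum_{v \in S} f(x_{v})$ on $\UCB(\GL(R)_{\rk})$, and let $\mu$ be a weak-$\ast$ cluster point of these as $g$ exhausts $B_{M}$ and $\epsilon \to 0$. Since each $s \in \Sigma$ permutes $S$, the mean $\mu$ is invariant under $B_{M}$. By uniform continuity, the stabilizer of $\mu$ is a closed subgroup of $\GL(R)_{\rk}$.

Unitaries and positive invertible elements of $M$ have roots in $B_{M}$, so $B_{M}$ generates $\GL(M)$. Moreover, $\GL(M)$ is dense in $\GL(R)_{\rk}$. Indeed, let $a = u\vert a \vert$ be the polar decomposition of $a \in \GL(R)$, and let $p_{k}$ be the spectral projection of $\vert a \vert$ for $[k^{-1},k]$. Then the elements $u(\vert a \vert p_{k} + 1 - p_{k}) \in \GL(M)$ converge to $a$ in rank. Hence $\mu$ is $\GL(R)$-invariant. \end{proof}

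\section{Height functions on finite Schreier graphs}\label{section:heights}

This section is purely combinatorial. We construct two families of sparse obstacles, each spread evenly over a finite Schreier graph, and pair them up in such a way that together they block every long path.

Fix a finite non-empty set $\Sigma$. A \emph{system} over $\Sigma$ consists of \begin{itemize}
	\item[---] a finite non-empty $\free(\Sigma)$-set $S$ and a finite non-empty set $I$, with $\free(\Sigma)$ acting on $Y \defeq S \times I$ through the first coordinate,
	\item[---] a subset $H \subseteq Y$, whose elements are called \emph{holes},
	\item[---] a permutation $\kappa$ of $Y$ that preserves each fibre $\{ v \} \times I$,
	\item[---] a \emph{height function} $f \colon Y \to \Z$.
\end{itemize} The system has \emph{density at most $\eta$} if every fibre contains at most $\eta \vert I \vert$ holes. A reduced word $w = s_{k}\cdots s_{1}$, with $s_{1},\ldots,s_{k} \in \Sigma^{\pm}$, is called \emph{open} for a pair $(y,y') \in Y \times Y$ if \begin{displaymath}
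	\forall j \in \{ 0,\ldots,k-1 \} \colon \qquad s_{j}\cdots s_{1}y \notin H, \quad s_{j}\cdots s_{1}y' \notin H .
\end{displaymath} In particular, the empty word is open for every pair.

\begin{lem}\label{lemma:heights} Let $\alpha,\beta \in \free(\Sigma)$ and let $N \geq 2$ be an integer. There is a system of density at most $(4\vert \Sigma \vert + 2)/N$ with the following property: if $y \in Y$ and $w$ is open for $(\alpha y,\beta \kappa(y))$, then \begin{displaymath}
	f(w\alpha y) - f(w\beta \kappa(y)) \, = \, \vert w \vert \, < \, N^{2} .
\end{displaymath} \end{lem}

\begin{proof} Put $Q \defeq N^{2}$. As $\free(\Sigma)$ is residually finite, there is a finite quotient group $\Lambda$ of $\free(\Sigma)$ in which the words of length at most $Q$ have distinct images. We regard $(x,s) \in \Lambda \times \Sigma$ as an edge from $x$ to $sx$. Let \begin{displaymath}
	S \defeq \Lambda \times (\Z/Q\Z)^{\Lambda \times \Sigma}, \qquad I \defeq \{ 0,\ldots,N-1 \}^{\Lambda \times \Sigma} \times \Z/Q\Z ,
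\end{displaymath} where $s \in \Sigma$ acts on $S$ by $s(x,\ell) \defeq (sx,\ell + \delta_{(x,s)})$. For $y = ((x,\ell),(a,c)) \in Y$, let $f(y) \in \{ 0,\ldots,Q-1 \}$ be the representative of \begin{displaymath}
	c + \sum\nolimits_{e \in \Lambda \times \Sigma} a(e)\ell(e) \, \in \, \Z/Q\Z .
\end{displaymath} Declare $y$ to be a hole if $f(y) \notin [N,Q-N)$, or if $a$ takes one of the values $0$ and $N-1$ on an edge incident with $x$. In each fibre, the first condition holds for a proportion $2N/Q = 2/N$ of the points, and the second for a proportion of at most $4\vert \Sigma \vert/N$. If $y \notin H$, then no reduction modulo $Q$ occurs in one step, so that \begin{equation}\label{eq:increments}
	f(sy) = f(y) + a(x,s), \qquad f(s^{-1}y) = f(y) - a(s^{-1}x,s) \qquad (s \in \Sigma) .
\end{equation}

We define $\kappa$ on the fibre over $v = (x_{0},\ell_{0})$. Let $\theta \in \Lambda$ be the element with $\alpha x_{0}\theta = \beta x_{0}$, and let \begin{displaymath}
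	\Delta(x) \, \defeq \, \min \{ \vert w \vert \mid w \in \free(\Sigma), \, w\alpha x_{0} = x \} \qquad (x \in \Lambda).
\end{displaymath} Given $y = (v,(a,c))$, we set $\kappa(y) \defeq (v,(a',c'))$, where \begin{equation}\label{eq:coupling}
	a'(x\theta,s) \, \equiv \, a(x,s) + \Delta(x) - \Delta(sx) \pmod{N} \qquad (x \in \Lambda, \, s \in \Sigma)
\end{equation} and $c'$ is determined by the requirement $f(\beta \kappa(y)) = f(\alpha y)$. The map $a \mapsto a'$ is bijective, and for fixed $a$ the map $c \mapsto c'$ is a translation. Thus $\kappa$ permutes the fibre.

We claim that every word $w$ that is open for $(\alpha y,\beta \kappa(y))$ satisfies \begin{equation}\label{eq:difference}
	f(w\alpha y) - f(w\beta \kappa(y)) \, = \, \Delta(w\alpha x_{0}) .
\end{equation} For the empty word, this is the definition of $c'$. Suppose that~\eqref{eq:difference} holds for $w$, and that neither $w\alpha y$ nor $w\beta \kappa(y)$ is a hole. These two points lie over $x \defeq w\alpha x_{0}$ and $x\theta$, respectively. On the edges incident with $x$, the function $a$ avoids the values $0$ and $N-1$. As $\Delta$ changes by at most $1$ along an edge, the congruence~\eqref{eq:coupling} is an equality of integers for these edges. By~\eqref{eq:increments}, replacing $w$ with $sw$ or with $s^{-1}w$, where $s \in \Sigma$, therefore increases the left-hand side of~\eqref{eq:difference} by \begin{align*}
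	a(x,s) - a'(x\theta,s) \, &= \, \Delta(sx) - \Delta(x), \\
	\text{or by} \quad a'(s^{-1}x\theta,s) - a(s^{-1}x,s) \, &= \, \Delta(s^{-1}x) - \Delta(x),
\end{align*} respectively. This proves the claim.

By the choice of $\Lambda$, we have $\Delta(w\alpha x_{0}) = \vert w \vert$ whenever $\vert w \vert \leq Q$. Since the left-hand side of~\eqref{eq:difference} is less than $Q$, no word of length $Q$ is open for the given pair, and hence no longer word is. \end{proof}

We also need to block paths whose first component occasionally leaves the prescribed route. Given a system and an integer $d \geq 1$, a \emph{$d$-path of length $k$} consists of a reduced word $s_{k}\cdots s_{1}$ and of pairs $(y_{j},y'_{j}) \in Y \times Y$ for $0 \leq j \leq k$ such that \begin{itemize}
	\item[---] $y'_{0} = \kappa(y_{0})$, and $y_{j},y'_{j} \notin H$ for $0 \leq j < k$,
	\item[---] for $1 \leq j \leq k$, we have $y'_{j} = s_{j}y'_{j-1}$, and $y_{j} = \gamma y_{j-1}$ for some $\gamma \in \free(\Sigma)$ with $\vert \gamma \vert \leq d$.
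\end{itemize} The $j$-th step is a \emph{jump} if $y_{j} \ne s_{j}y_{j-1}$.

\begin{prop}\label{proposition:system} Let $d,r \in \N_{>0}$ and $\eta > 0$. There exist a system of density at most $\eta$ and $L \in \N$ such that \begin{itemize}
	\item[$(1)$] $f(wy) - f(w\kappa(y)) = \vert w \vert$ whenever $y \in Y$ and $w$ is open for $(y,\kappa(y))$,
	\item[$(2)$] every $d$-path of length $L$ has at least $r$ jumps.
\end{itemize} \end{prop}

\begin{proof} Choose integers $N_{\alpha,\beta} \geq 2$, indexed by all pairs $(\alpha,\beta) \in \free(\Sigma)^{2}$, such that $\sum_{\alpha,\beta} (4\vert \Sigma \vert + 2)/N_{\alpha,\beta} \leq \eta$. Define \begin{displaymath}
	L_{0} \defeq 0, \qquad L_{i+1} \defeq L_{i} + \max \left\{ N_{\alpha,\beta}^{2} \mid \vert \alpha \vert, \vert \beta \vert \leq dL_{i} \right\} \quad (i \in \N),
\end{displaymath} and put $L \defeq L_{r}$. For each of the finitely many pairs with $\vert \alpha \vert, \vert \beta \vert \leq dL$, take the system that Lemma~\ref{lemma:heights} provides for $\alpha$, $\beta$ and $N_{\alpha,\beta}$. We form the product of these systems. That is, $S$, $I$ and $\kappa$ are the products of their counterparts, a point is a hole if at least one of its coordinates is, and $f$ is the height of the coordinate indexed by $(1,1)$. The product has density at most $\eta$. A word that is open for a pair in the product is open for it in each coordinate, which gives~(1).

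Consider a $d$-path of length $L$. We show by induction on $i \leq r$ that there is $k \leq L_{i}$ such that the first $k$ steps include at least $i$ jumps. For $i=0$, take $k=0$. Suppose that $i<r$ and that $k \leq L_{i}$ is as stated. Then $(y_{k},y'_{k}) = (\alpha y_{0},\beta \kappa(y_{0}))$ for some $\alpha,\beta$ of length at most $dL_{i}$, and $k + N_{\alpha,\beta}^{2} \leq L_{i+1} \leq L$. If none of the next $N_{\alpha,\beta}^{2}$ steps were a jump, they would spell a word of length $N_{\alpha,\beta}^{2}$ that is open for $(\alpha y_{0},\beta \kappa(y_{0}))$. This is impossible in the coordinate indexed by $(\alpha,\beta)$. The induction is complete, and~(2) follows. \end{proof}

\section{Intertwining up to small rank}\label{section:intertwining}

The two propositions of this section rest on the following identity. It describes what happens if an element is transported along all reduced words while its rows and columns are cut off at the holes.

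\begin{lem}\label{lemma:telescope} Let $A$ be a unital ring, let $P,K \in A$, and let $w \mapsto G_{w}$ and $w \mapsto G'_{w}$ be homomorphisms from $\free(\Sigma)$ to $\GL(A)$. Define $q_{w} \in A$ for $w \in \free(\Sigma)$ by \begin{displaymath}
	q_{1} \defeq K, \qquad q_{sw} \defeq G_{s}Pq_{w}P(G'_{s})^{-1} \quad (s \in \Sigma^{\pm}, \ \vert sw \vert > \vert w \vert).
\end{displaymath} Suppose that $q_{w} = 0$ for all but finitely many $w$. Put $q \defeq \sum_{w} q_{w}$, and for $s \in \Sigma^{\pm}$ put $c_{s} \defeq \sum_{\vert sw \vert > \vert w \vert} q_{w}$. Then, for every $s \in \Sigma$, \begin{displaymath}
	G_{s}q(G'_{s})^{-1} - q \, = \, G_{s}(c_{s} - Pc_{s}P)(G'_{s})^{-1} - (c_{s^{-1}} - Pc_{s^{-1}}P) .
\end{displaymath} \end{lem}

\begin{proof} Sorting the words according to whether they begin with $s^{-1}$, and then according to whether they begin with $s$, we find \begin{displaymath}
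	q \, = \, c_{s} + G_{s}^{-1}Pc_{s^{-1}}PG'_{s}, \qquad q \, = \, c_{s^{-1}} + G_{s}Pc_{s}P(G'_{s})^{-1} .
\end{displaymath} Multiply the first equation by $G_{s}$ from the left and by $(G'_{s})^{-1}$ from the right, and subtract the second. \end{proof}

Since $c - PcP = (1-P)c + Pc(1-P)$, the right-hand side in Lemma~\ref{lemma:telescope} is a sum of four terms, each of which has $1-P$ as a factor.

For a finite set $Y$, let $m_{y,y'}$ be the matrix units of $\Mat_{Y}(\C)$, and let $m_{y} \defeq m_{y,y}$. With a system we associate the matrices \begin{equation}\label{eq:PK}
	P \defeq \sum\nolimits_{y \in Y \setminus H} m_{y}, \qquad K \defeq \sum\nolimits_{y \in Y} m_{y,\kappa(y)} .
\end{equation} It will be important that our intertwiners are given by fixed formulas. By a \emph{polynomial over} a matrix algebra $C$ we mean a finite sum of formal products $c_{0}X_{1}c_{1}\cdots X_{k}c_{k}$, where $c_{0},\ldots,c_{k} \in C$ and $X_{1},\ldots,X_{k}$ are variables. The largest $k$ that occurs is the \emph{degree}. If $S$ is an $\free(\Sigma)$-set and $e = (s,v) \in \Sigma \times S$, then we write $e^{-} \defeq v$ and $e^{+} \defeq sv$.

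\begin{prop}\label{proposition:diagonal} Let $\Sigma$ be a finite non-empty set and let $\epsilon \in (0,1]$. There exist a finite non-empty $\free(\Sigma)$-set $S$, a number $n \in \N_{>0}$ and a projection $p \in \Mat_{n}(\C)$ of normalized trace at most $\epsilon$ such that the following holds with $E \defeq \Sigma \times S$.

Let $A$ be a unital complex algebra containing $\Mat_{n}(\C)$ as a unital subalgebra, and let $h_{e},h'_{e} \in \GL(A)$ $(e \in E)$ commute with all diagonal matrices in $\Mat_{n}(\C)$. Then there are $x_{v} \in \GL(A)$ $(v \in S)$ and $a_{e},b_{e} \in A$ $(e \in E)$ such that \begin{displaymath}
	\forall e \in E \colon \qquad x_{e^{+}}h'_{e}x_{e^{-}}^{-1} \, = \, h_{e} + a_{e}pb_{e} .
\end{displaymath} The elements $x_{v}^{\pm 1}$, $a_{e}$ and $b_{e}$ are obtained by evaluating polynomials over $\Mat_{n}(\C)$, which depend only on $\Sigma$ and $\epsilon$, at the families $(h_{e}^{\pm 1})_{e}$ and $((h'_{e})^{\pm 1})_{e}$. \end{prop}

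\begin{proof} Take a system from Proposition~\ref{proposition:system} for $d=r=1$ and $\eta = \epsilon/4$. Put $n \defeq \vert I \vert$, identify $\Mat_{n}(\C)$ with $\Mat_{I}(\C)$, and let $p$ be any projection of matrix rank $\lfloor \epsilon n \rfloor$. We work in the ring $\Mat_{S}(A)$, which contains $\Mat_{S}(\Mat_{I}(\C)) = \Mat_{Y}(\C)$. The matrices $P$ and $K$ from~\eqref{eq:PK} are diagonal over $S$. Denote the diagonal entries of $P$ by $P_{v} \in \Mat_{n}(\C)$. Each $1-P_{v}$ is a projection of matrix rank at most $\epsilon n/4$.

For $s \in \Sigma$, let $G_{s} \in \Mat_{S}(A)$ have the entry $h_{(s,v)}$ in position $(sv,v)$ for every $v \in S$, and zeros elsewhere. Define $G'_{s}$ in the same way from $h'$. The commutation hypothesis gives \begin{displaymath}
	G_{s}m_{y}G_{s}^{-1} \, = \, m_{sy} \, = \, G'_{s}m_{y}(G'_{s})^{-1} \qquad (s \in \Sigma^{\pm}, \, y \in Y).
\end{displaymath} Let $q_{w}$ be as in Lemma~\ref{lemma:telescope}. By induction on $\vert w \vert$, the element $m_{y}q_{w}m_{y'}$ can be non-zero only if $(y,y') = (wy_{0},w\kappa(y_{0}))$ for some $y_{0} \in Y$ such that $w$ is open for $(y_{0},\kappa(y_{0}))$. In this case, $y$ and $y'$ lie in the same fibre, and $f(y) - f(y') = \vert w \vert$ by Proposition~\ref{proposition:system}(1).

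Put $Q \defeq 1 + \max f - \min f$. It follows that $q_{w} = 0$ for $\vert w \vert \geq Q$, and that $q = \sum_{\vert w \vert < Q} q_{w}$ and the elements $c_{s}$ are diagonal over $S$. Furthermore, $K = q_{1}$ preserves height, whereas $q-K$ strictly increases it. Thus $(1-K^{-1}q)^{Q} = 0$, and $q$ is invertible with \begin{equation}\label{eq:inverse}
	q^{-1} \, = \, \sum\nolimits_{k=0}^{Q-1} \left(1-K^{-1}q\right)^{k}K^{-1} .
\end{equation} Let $x_{v} \in \GL(A)$ be the diagonal entries of $q$.

Fix $e \in E$. Reading off the entry in position $(e^{+},e^{+})$ in Lemma~\ref{lemma:telescope}, we see that $h_{e}x_{e^{-}}(h'_{e})^{-1} - x_{e^{+}}$ is a sum of four terms, each having $1-P_{e^{-}}$ or $1-P_{e^{+}}$ as a factor. Multiplication by $-h'_{e}x_{e^{-}}^{-1}$ from the right yields an equation \begin{displaymath}
	x_{e^{+}}h'_{e}x_{e^{-}}^{-1} - h_{e} \, = \, \sum\nolimits_{k=1}^{4} a_{e,k}p_{k}b_{e,k}
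\end{displaymath} with $p_{1} = p_{2} = 1-P_{e^{-}}$ and $p_{3} = p_{4} = 1-P_{e^{+}}$. The matrix ranks of the $p_{k}$ add up to at most $\lfloor \epsilon n \rfloor$. So there are partial isometries $\omega_{1},\ldots,\omega_{4} \in p\Mat_{n}(\C)$ with $\omega_{k}^{\ast}\omega_{l} = \delta_{k,l}p_{k}$, and we may take $a_{e} \defeq \sum_{k} a_{e,k}\omega_{k}^{\ast}$ and $b_{e} \defeq \sum_{k} \omega_{k}b_{e,k}$. All the elements constructed are given by explicit polynomial expressions that do not depend on $A$, $h$ or $h'$. \end{proof}

Next, let $E$ be a finite non-empty set and $Y$ a finite non-empty $\free(E)$-set. For $w \in \free(E)$, put $u_{w} \defeq \sum_{y} m_{wy,y} \in \Mat_{Y}(\C)$. An element $a$ of an algebra that unitally contains $\Mat_{Y}(\C)$ has \emph{propagation at most $d$} if $m_{y}am_{y'} \ne 0$ implies that $y = \gamma y'$ for some $\gamma \in \free(E)$ with $\vert \gamma \vert \leq d$. Such elements form a linear subspace, and bounds on propagation add up under multiplication.

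\begin{prop}\label{proposition:nilpotent} Let $E$ be a finite non-empty set, let $d,r \in \N_{>0}$ and let $\eta > 0$. There exists a finite non-empty $\free(E)$-set $Y$ such that the following holds.

Let $M$ be a $\mathrm{II}_{1}$ factor containing $\Mat_{Y}(\C)$ as a unital $\ast$-subalgebra, let $A \subseteq M$ be a subalgebra containing $\Mat_{Y}(\C)$, and let $J$ be a two-sided ideal of $A$ with $J^{r} = 0$. If $z_{e} \in J$ $(e \in E)$ have propagation at most $d$, then there is $q \in \GL(A)$ such that \begin{displaymath}
	\forall e \in E \colon \qquad (u_{e} + z_{e})q \, \approx_{\eta} \, qu_{e} .
\end{displaymath} The elements $q^{\pm 1}$ are obtained by evaluating polynomials over $\Mat_{Y}(\C)$, which depend only on $E$, $d$, $r$ and $\eta$, at the family $(z_{e})_{e}$. \end{prop}

\begin{proof} Put $d' \defeq r(d+1)$. Take a system over $E$ and a number $L$ from Proposition~\ref{proposition:system} for the parameters $d'$, $r$ and $\eta/4$, and let $Y = S \times I$ be its underlying set. For $e \in E$, the element $G_{e} \defeq u_{e} + z_{e}$ has the inverse $\sum_{k=0}^{r-1} (-u_{e}^{-1}z_{e})^{k}u_{e}^{-1}$. Thus, for every $s \in E^{\pm}$, the element $z_{s} \defeq G_{s} - u_{s}$ lies in $J$ and has propagation at most $d'$.

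Define $q_{w}$ as in Lemma~\ref{lemma:telescope}, with $G'_{s} \defeq u_{s}$ and with $P$, $K$ from~\eqref{eq:PK}. For a reduced word $w = s_{L}\cdots s_{1}$, the element $q_{w}$ is the sum of the products \begin{displaymath}
	W_{L}P \cdots W_{1}P \, K \, Pu_{s_{1}}^{-1} \cdots Pu_{s_{L}}^{-1} \qquad \left(W_{j} \in \{ u_{s_{j}},z_{s_{j}} \}\right).
\end{displaymath} If $W_{j} = z_{s_{j}}$ is chosen at least $r$ times, then the product lies in $J^{r} = 0$. Suppose that one of the remaining products is non-zero. Inserting $1 = \sum_{y} m_{y}$ between the factors, we find points $y_{j},y'_{j} \in Y$ such that $m_{y_{0}}Km_{y'_{0}} \ne 0$ and \begin{displaymath}
	m_{y_{j}}W_{j}Pm_{y_{j-1}} \ne 0, \qquad m_{y'_{j-1}}Pu_{s_{j}}^{-1}m_{y'_{j}} \ne 0 \qquad (1 \leq j \leq L).
\end{displaymath} These points form a $d'$-path of length $L$, and its $j$-th step can be a jump only if $z_{s_{j}}$ was chosen. So the path has fewer than $r$ jumps, contrary to Proposition~\ref{proposition:system}(2). Hence $q_{w} = 0$ whenever $\vert w \vert \geq L$.

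Put $q \defeq \sum_{\vert w \vert < L} q_{w}$. Since $\rk(1-P) \leq \eta/4$, Lemma~\ref{lemma:telescope} gives $G_{e}q \approx_{\eta} qu_{e}$ for all $e \in E$. Let $\bar{q} \in \Mat_{Y}(\C)$ be the matrix that the same construction produces for $z=0$. By Proposition~\ref{proposition:system}(1), the matrix $K$ preserves height and $\bar{q} - K$ strictly increases it, so $\bar{q}$ is invertible as in~\eqref{eq:inverse}. As $q - \bar{q} \in J$, the element $q$ is invertible too, with $q^{-1} = \sum_{k=0}^{r-1} (1-\bar{q}^{-1}q)^{k}\bar{q}^{-1}$. \end{proof}

\section{A perturbation adapted to infinitely many scales}\label{section:perturbation}

Throughout this section we fix a finite non-empty set $\Sigma$ and $\epsilon \in (0,1]$, and we make the following choices, none of which involves a von Neumann algebra. \begin{itemize}
	\item[---] Let $S$, $n$, $p$ and $E = \Sigma \times S$ be as in Proposition~\ref{proposition:diagonal}, and let $d \geq 1$ bound the degrees of the polynomials in that proposition.
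	\item[---] For $j \geq 1$, let $r_{j} \geq 2^{j+2}/\epsilon$ be an integer. Let $Y_{j}$ be the $\free(E)$-set that Proposition~\ref{proposition:nilpotent} provides for the parameters $4d$, $r_{j}$ and $2^{-j-1}\epsilon$, and let $u_{j,e} \in \Mat_{Y_{j}}(\C)$ $(e \in E)$ be the associated permutation matrices.
\end{itemize} Consider the matrix algebras \begin{displaymath}
	A_{0} \defeq \Mat_{n}(\C), \qquad A_{j} \defeq \Mat_{n}(\C) \otimes \Mat_{Y_{j}}(\C) \otimes \Mat_{r_{j}}(\C) \quad (j \geq 1),
\end{displaymath} and let $D_{j} \subseteq A_{j}$ be the subalgebra of diagonal matrices.

A \emph{frame} in a $\mathrm{II}_{1}$ factor $M$ is a sequence of unital $\ast$-embeddings $A_{j} \to M$ $(j \geq 0)$ with pairwise commuting images. Given a frame, we regard the $A_{j}$ and their tensor factors as subalgebras of $M$. For $j \geq 1$, let \begin{displaymath}
	\pi_{j} \colon \, M \, \longrightarrow \, D_{j}' \cap M, \quad x \, \longmapsto \, \sum\nolimits_{m} mxm
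\end{displaymath} be the trace-preserving conditional expectation, where $m$ runs through the minimal projections of $D_{j}$. The maps $\pi_{j}$ commute with each other. They are unital and contractive for both $\Vert \cdot \Vert$ and $\Vert \cdot \Vert_{2}$, so they preserve $B_{M}$. We let them act coordinatewise on $X \defeq B_{M}^{\Sigma}$, and we put \begin{displaymath}
	X_{j} \defeq \{ g \in X \mid \pi_{j}(g) = g \}, \qquad \Vert g - g' \Vert_{2} \defeq \max\nolimits_{s \in \Sigma} \Vert g_{s} - g'_{s} \Vert_{2} \quad (g,g' \in X).
\end{displaymath} For $g \in X$ and $e = (s,v) \in E$, we write $g_{e} \defeq g_{s}$.

A map $\phi$ from a subset of $X$ to $M$ is called \emph{$C$-controlled} if \begin{displaymath}
	\Vert \phi(g) \Vert \leq C, \qquad \Vert \phi(g) - \phi(g') \Vert_{2} \leq C\Vert g - g' \Vert_{2}
\end{displaymath} for all $g,g'$ in its domain. The maps $g \mapsto g_{s}^{\pm 1}$ and $g \mapsto \pi_{j}(g_{s})^{\pm 1}$ are $4$-controlled. The sum of a $C$-controlled and a $C'$-controlled map is $(C+C')$-controlled, and their product is $2CC'$-controlled. Therefore, substituting controlled maps into a fixed polynomial over a matrix algebra gives a controlled map, whose constant does not depend on how that matrix algebra is $\ast$-embedded in $M$.

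\begin{prop}\label{proposition:perturbation} There exist constants $C_{j} \geq 1$ $(j \geq 1)$ with the following property. For every frame in a $\mathrm{II}_{1}$ factor $M$, there are maps \begin{displaymath}
	G_{e} \colon X \to M \quad (e \in E), \qquad \Phi_{j,v} \colon X_{j} \to \GL(M) \quad (j \geq 1, \, v \in S)
\end{displaymath} such that \begin{itemize}
	\item[$(1)$] $G_{e}$ is $\Vert \cdot \Vert_{2}$-continuous, and $G_{e}(g) \approx_{\epsilon} g_{e}$ for all $g \in X$,
	\item[$(2)$] $G_{e}(g)\Phi_{j,e^{-}}(g) \approx_{2^{-j}\epsilon} \Phi_{j,e^{+}}(g)u_{j,e}$ for all $g \in X_{j}$,
	\item[$(3)$] the maps $g \mapsto \Phi_{j,v}(g)^{\pm 1}$ are $C_{j}$-controlled.
\end{itemize} \end{prop}

We emphasize that $G_{e}$ does not depend on $j$, and that $C_{j}$ depends neither on $M$ nor on the frame.

\begin{proof} \emph{Step 1: one perturbation for each scale.} Let $j \geq 1$ and $g \in X$. We apply Proposition~\ref{proposition:diagonal} to the algebra $M$, to the first tensor factor of $A_{j}$, and to the elements $h_{e} \defeq \pi_{j}(g_{e})$ and $h'_{e} \defeq u_{j,e}$. The copy of $p$ in that tensor factor is conjugate to the copy of $p$ in $A_{0}$, by the flip unitary of $\Mat_{n}(\C) \otimes \Mat_{n}(\C)$. We absorb the flip into the elements $a_{e}$ and $b_{e}$, and from now on $p$ denotes the copy in $A_{0}$. In this way we obtain elements $x_{j,v}(g) \in \GL(M)$ and $a_{j,e}(g), b_{j,e}(g) \in M$ with \begin{equation}\label{eq:scale}
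	x_{j,e^{+}}(g)\,u_{j,e}\,x_{j,e^{-}}(g)^{-1} \, = \, \pi_{j}(g_{e}) + a_{j,e}(g)\,p\,b_{j,e}(g) \qquad (e \in E).
\end{equation}

The elements $x_{j,v}(g)^{\pm 1}$, $a_{j,e}(g)$ and $b_{j,e}(g)$ are values of polynomials of degree at most $d$ at the elements $\pi_{j}(g_{s})^{\pm 1}$ $(s \in \Sigma)$ and $u_{j,e}^{\pm 1}$ $(e \in E)$. The coefficients lie in the algebra $\Mat_{n}(\C) \otimes \Mat_{n}(\C)$ generated by $A_{0}$ and the first tensor factor of $A_{j}$, and the polynomials are the same for all $j$. Consequently, these elements have the following properties. \begin{itemize}
	\item[(a)] As functions of $g$, they are $C_{0}$-controlled, for a constant $C_{0}$ that depends only on $\Sigma$ and $\epsilon$.
	\item[(b)] They commute with the diagonal of the third tensor factor of $A_{j}$, and they have propagation at most $d$ with respect to $\Mat_{Y_{j}}(\C)$.
	\item[(c)] They commute with $D_{k}$ whenever $k \geq 1$, $k \ne j$ and $g \in X_{k}$.
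\end{itemize}

\emph{Step 2: averaging over the scales.} Let $\sigma_{j} \defeq \sum_{k=1}^{r_{j}-1} m_{k+1,k}$ be the nilpotent shift in the third tensor factor of $A_{j}$, and put \begin{displaymath}
	t_{j} \defeq 2^{-j-1}, \qquad T_{j} \defeq t_{j}\sigma_{j}^{\ast}, \qquad \Theta \defeq 1 + \sum\nolimits_{j \geq 1} T_{j} .
\end{displaymath} Then $\Vert \Theta - 1 \Vert \leq 1/2$. For $g \in X$ and $e \in E$, we define \begin{gather*}
	a_{e}(g) \defeq \Theta^{-1}\sum\nolimits_{j \geq 1} T_{j}a_{j,e}(g), \qquad b_{e}(g) \defeq \Theta^{-1}\sum\nolimits_{j \geq 1} T_{j}b_{j,e}(g), \\
	G_{e}(g) \, \defeq \, g_{e} + a_{e}(g)\,p\,b_{e}(g) .
\end{gather*} By~(a), the series converge in norm, and the maps $a_{e}$ and $b_{e}$ are $C_{0}$-controlled. Since $\rk(p) \leq \epsilon$, assertion~(1) follows.

\emph{Step 3: making $\Theta^{-1}$ nilpotent.} From here on we fix $j \geq 1$, and we write $r$, $t$, $\sigma$ for $r_{j}$, $t_{j}$, $\sigma_{j}$. Propagation refers to $\Mat_{Y_{j}}(\C)$. Let $\chi_{1},\ldots,\chi_{r}$ be the diagonal matrix units of the third tensor factor of $A_{j}$, and let \begin{align*}
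	A \, &\defeq \, \{ x \in M \mid \chi_{k}x\chi_{l} = 0 \text{ whenever } k < l \}, \\
	J \, &\defeq \, \{ x \in M \mid \chi_{k}x\chi_{l} = 0 \text{ whenever } k \leq l \} .
\end{align*} Then $A$ is a subalgebra of $M$ containing $\Mat_{Y_{j}}(\C)$, and $J$ is an ideal of $A$ with $J^{r} = 0$ and $\sigma \in J$. The element $\Theta_{j} \defeq \Theta - T_{j}$ commutes with $A_{j}$ and has norm at most $3/2$. Hence \begin{displaymath}
	\nu \, \defeq \, \sigma(t + \Theta_{j}\sigma)^{-1} \, = \, \sum\nolimits_{k=1}^{r-1} t^{-k}(-\Theta_{j})^{k-1}\sigma^{k}
\end{displaymath} lies in $J$, has propagation $0$, and has norm bounded in terms of $t$ and $r$ alone. Since $\sigma^{\ast}\sigma = 1 - \chi_{r}$, we get \begin{displaymath}
	\Theta \nu \, = \, (t\sigma^{\ast}\sigma + \Theta_{j}\sigma)(t + \Theta_{j}\sigma)^{-1} \, = \, 1 - t\chi_{r}(t + \Theta_{j}\sigma)^{-1} ,
\end{displaymath} and therefore \begin{equation}\label{eq:nu}
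	\Theta^{-1} \, \approx_{1/r} \, \nu .
\end{equation}

\emph{Step 4: removing the other scales.} Let $g \in X_{j}$. We suppress the argument $g$ from the notation. By the definitions in Step~2, \begin{displaymath}
	a_{e} = a_{j,e} + \Theta^{-1}\hat{a}_{e}, \qquad b_{e} = b_{j,e} + \Theta^{-1}\hat{b}_{e},
\end{displaymath} where \begin{displaymath}
	\hat{a}_{e} \defeq \sum\nolimits_{k \ne j} T_{k}(a_{k,e} - a_{j,e}) - a_{j,e}, \qquad \hat{b}_{e} \defeq \sum\nolimits_{k \ne j} T_{k}(b_{k,e} - b_{j,e}) - b_{j,e} .
\end{displaymath} Note that $T_{j}$ has cancelled. For $k \ne j$, the element $T_{k}$ commutes with $D_{j}$, and so do $a_{k,e}$ and $b_{k,e}$ by~(c). Together with~(b), this shows that $\hat{a}_{e}$ and $\hat{b}_{e}$ commute with $\chi_{1},\ldots,\chi_{r}$ and have propagation at most $d$. By~(a), they are $2C_{0}$-controlled functions of $g$. Put \begin{displaymath}
	\tilde{G}_{e} \, \defeq \, g_{e} + (a_{j,e} + \nu \hat{a}_{e})\,p\,(b_{j,e} + \nu \hat{b}_{e}) .
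\end{displaymath} From~\eqref{eq:nu} we infer that $G_{e} \approx_{2/r} \tilde{G}_{e}$. As $\nu \in J$ and $p$ commutes with $A_{j}$, the element \begin{displaymath}
	z_{e} \, \defeq \, x_{j,e^{+}}^{-1}\left( \nu \hat{a}_{e}\,p\,b_{j,e} + a_{j,e}\,p\,\nu \hat{b}_{e} + \nu \hat{a}_{e}\,p\,\nu \hat{b}_{e} \right) x_{j,e^{-}}
\end{displaymath} lies in $J$ and has propagation at most $4d$. Since $\pi_{j}(g_{e}) = g_{e}$, equation~\eqref{eq:scale} gives \begin{displaymath}
	\tilde{G}_{e}x_{j,e^{-}} \, = \, x_{j,e^{+}}(u_{j,e} + z_{e}) .
\end{displaymath}

Let $q \in \GL(A)$ be the element that Proposition~\ref{proposition:nilpotent} associates with the family $(z_{e})_{e \in E}$, and define $\Phi_{j,v} \defeq x_{j,v}q$ for $v \in S$. Then \begin{displaymath}
	G_{e}\Phi_{j,e^{-}} \, \approx_{2/r} \, x_{j,e^{+}}(u_{j,e} + z_{e})q \, \approx_{2^{-j-1}\epsilon} \, x_{j,e^{+}}qu_{j,e} \, = \, \Phi_{j,e^{+}}u_{j,e} .
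\end{displaymath} As $2/r \leq 2^{-j-1}\epsilon$, this proves~(2). Finally, each $z_{e}$ is a controlled function of $g \in X_{j}$, with a constant depending only on $C_{0}$, $t$ and $r$. The elements $q^{\pm 1}$ are values of fixed polynomials over $\Mat_{Y_{j}}(\C)$ at $(z_{e})_{e}$. In view of~(a), this proves~(3) with a constant $C_{j}$ that is independent of $M$ and of the frame. \end{proof}

\section{Property Gamma}\label{section:gamma}

A $\mathrm{II}_{1}$ factor $M$ has \emph{property~$\Gamma$}~\cite{MurrayVonNeumannIV} if, for every finite subset $F \subseteq M$ and every $\delta > 0$, some unitary $u \in M$ of trace zero satisfies $\Vert ux - xu \Vert_{2} < \delta$ for all $x \in F$. We say that such a $u$ \emph{$\delta$-commutes} with $F$.

\begin{remark}\label{remark:gamma} We use the following standard facts about a $\mathrm{II}_{1}$ factor $M$. \begin{itemize}
	\item[$(1)$] If $M$ has property~$\Gamma$, then for all $k \in \N_{>0}$, $\delta > 0$ and finite $F \subseteq M$, there are $k$ pairwise orthogonal projections of trace $1/k$ that $\delta$-commute with $F$ (\cite{Dixmier}, see also~\cite[Sect.~2]{CPSS}).
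	\item[$(2)$] If there is $t \in (0,1)$ such that every finite subset of $M$ $\delta$-commutes with a member of $\Pro_{t}(M)$ for every $\delta > 0$, then $M$ has property~$\Gamma$~\cite{Dixmier,Connes74}.
	\item[$(3)$] For every non-zero projection $p \in M$, the factor $pMp$ has property~$\Gamma$ if and only if $M$ does.
	\item[$(4)$] Suppose that $M$ acts normally on a Hilbert space $\mathcal{H}$ and that $\B(\mathcal{H})$ has a state invariant under conjugation by $\U(M)$, a \emph{hypertrace}. Then $M$ is injective and has property~$\Gamma$~\cite{Connes76}.
\end{itemize} These results are often stated for factors with separable predual. The general case follows in the usual way, because every countable subset of a $\mathrm{II}_{1}$ factor lies in a $\mathrm{II}_{1}$ subfactor with separable predual, which may be chosen to contain any countable supply of almost commuting elements. \end{remark}

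\begin{lem}\label{lemma:frame} In the setting of Section~\ref{section:perturbation}, let $M$ be a $\mathrm{II}_{1}$ factor with property~$\Gamma$, let $g \in B_{M}^{\Sigma}$, and let $\delta_{j} > 0$ for $j \geq 1$. Then $M$ has a frame such that $\Vert g - \pi_{j}(g) \Vert_{2} \leq \delta_{j}$ for all $j \geq 1$. \end{lem}

\begin{proof} Embed $A_{0}$ in any way, and suppose that $A_{0},\ldots,A_{j-1}$ have been embedded. They generate a full matrix algebra $A$. Thus $M = A \otimes M_{0}$, where $M_{0} \defeq A' \cap M$ is a $\mathrm{II}_{1}$ factor with property~$\Gamma$ by Remark~\ref{remark:gamma}(3). Regard each $g_{s}$ as a matrix with entries in $M_{0}$, and apply Remark~\ref{remark:gamma}(1) in $M_{0}$ to these entries with $k \defeq \dim D_{j}$. We obtain pairwise orthogonal projections $p_{1},\ldots,p_{k} \in M_{0}$ of trace $1/k$ that $(\delta_{j}/k)$-commute with all $g_{s}$. They are mutually equivalent in $M_{0}$, so they are the diagonal matrix units of a unital $\ast$-embedding $A_{j} \to M_{0}$. Finally, \begin{displaymath}
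	\Vert g_{s} - \pi_{j}(g_{s}) \Vert_{2} \, = \, \left\lVert \sum\nolimits_{i=1}^{k} p_{i}(p_{i}g_{s} - g_{s}p_{i}) \right\rVert_{2} \, \leq \, \delta_{j} \qquad (s \in \Sigma). \qedhere
\end{displaymath} \end{proof}

\begin{thm}\label{theorem:amenable} If $M$ is a $\mathrm{II}_{1}$ factor with property~$\Gamma$, then $\GL(\aff(M))_{\rk}$ is amenable. \end{thm}

\begin{proof} We verify the hypothesis of Lemma~\ref{lemma:criterion}. Let $\Sigma$ be a finite non-empty set, let $g \in B_{M}^{\Sigma}$ and let $\epsilon \in (0,1]$. We adopt the notation of Section~\ref{section:perturbation}. With the constants of Proposition~\ref{proposition:perturbation}, put \begin{displaymath}
	\bar{C}_{j} \defeq (C_{1}\cdots C_{j})^{2}, \qquad \delta_{j} \defeq 2^{-j}/\bar{C}_{j+1} \qquad (j \geq 1).
\end{displaymath} Only now do we choose a frame, namely one with $\Vert g - \pi_{j}(g) \Vert_{2} \leq \delta_{j}$ for all $j \geq 1$, which exists by Lemma~\ref{lemma:frame}. Let $G_{e}$ and $\Phi_{j,v}$ be the maps that Proposition~\ref{proposition:perturbation} provides for this frame.

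The $\pi_{j}$ extend to commuting orthogonal projections on $L^{2}(M)$, and $B_{M}$ is $\Vert \cdot \Vert_{2}$-complete. Hence the $\Vert \cdot \Vert_{2}$-limits \begin{displaymath}
	g^{(j)} \, \defeq \, \lim\nolimits_{k \to \infty} \pi_{j}\pi_{j+1}\cdots \pi_{k}(g) \qquad (j \geq 1)
\end{displaymath} exist in $X$. We have $g^{(j)} \in X_{k}$ for all $k \geq j$, and \begin{displaymath}
	\Vert g^{(j+1)} - g^{(j)} \Vert_{2} \leq \delta_{j}, \qquad \Vert g - g^{(j)} \Vert_{2} \leq \sum\nolimits_{k \geq j} \delta_{k} .
\end{displaymath} In particular, both $g^{(j)}$ and $g^{(j+1)}$ belong to $X_{j+1}$, so we may define \begin{displaymath}
	\Psi_{j,v} \, \defeq \, \Phi_{j+1,v}\bigl(g^{(j+1)}\bigr)\,\Phi_{j+1,v}\bigl(g^{(j)}\bigr)^{-1} \, \in \, \GL(M) \qquad (j \geq 1, \, v \in S).
\end{displaymath} By Proposition~\ref{proposition:perturbation}(3), \begin{equation}\label{eq:psi.small}
	\Vert \Psi_{j,v}^{\pm 1} \Vert \leq C_{j+1}^{2}, \qquad \Vert \Psi_{j,v}^{\pm 1} - 1 \Vert_{2} \leq C_{j+1}^{2}\delta_{j} .
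\end{equation} Applying Proposition~\ref{proposition:perturbation}(2) at the scale $j+1$, first to $g^{(j+1)}$ and then to $g^{(j)}$, we find that \begin{equation}\label{eq:psi.intertwines}
\begin{split}
	G_{e}\bigl(g^{(j+1)}\bigr)\Psi_{j,e^{-}} \, &\approx_{2^{-j-1}\epsilon} \, \Phi_{j+1,e^{+}}\bigl(g^{(j+1)}\bigr)\,u_{j+1,e}\,\Phi_{j+1,e^{-}}\bigl(g^{(j)}\bigr)^{-1} \\
	&\approx_{2^{-j-1}\epsilon} \, \Psi_{j,e^{+}}G_{e}\bigl(g^{(j)}\bigr) .
\end{split}
\end{equation}

For $v \in S$, define $y_{1,v} \defeq \Phi_{1,v}(g^{(1)})$ and $y_{j+1,v} \defeq \Psi_{j,v}y_{j,v}$. By Proposition~\ref{proposition:perturbation}(2) at the scale $1$ and by~\eqref{eq:psi.intertwines}, \begin{equation}\label{eq:stage}
	\rk \left( G_{e}\bigl(g^{(j)}\bigr)y_{j,e^{-}} - y_{j,e^{+}}u_{1,e} \right) \, \leq \, \tfrac{\epsilon}{2} + \sum\nolimits_{k=1}^{j-1} 2^{-k}\epsilon \, \leq \, 2\epsilon
\end{equation} for all $j \geq 1$ and $e \in E$. From~\eqref{eq:psi.small} we obtain $\Vert y_{j,v}^{\pm 1} \Vert \leq \bar{C}_{j}$, and then \begin{displaymath}
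	\Vert y_{j+1,v}^{\pm 1} - y_{j,v}^{\pm 1} \Vert_{2} \, \leq \, \bar{C}_{j}C_{j+1}^{2}\delta_{j} \, = \, 2^{-j} .
\end{displaymath} By Remark~\ref{remark:measure}, the sequences $(y_{j,v})_{j}$ and $(y_{j,v}^{-1})_{j}$ converge in measure, and their limits are inverse to each other. Let $y_{v} \in \GL(\aff(M))$ be the limit of the first. By Proposition~\ref{proposition:perturbation}(1), the sequence $G_{e}(g^{(j)})$ converges to $G_{e}(g)$ in $\Vert \cdot \Vert_{2}$, hence in measure. Lemma~\ref{lemma:closed} allows us to pass to the limit in~\eqref{eq:stage}, and we conclude that \begin{displaymath}
	g_{e}y_{e^{-}} \, \approx_{\epsilon} \, G_{e}(g)y_{e^{-}} \, \approx_{2\epsilon} \, y_{e^{+}}u_{1,e} \qquad (e \in E).
\end{displaymath}

It remains to remove the permutation matrices. Apply Proposition~\ref{proposition:diagonal} to the first tensor factor of $A_{1}$, with $h_{e} \defeq u_{1,e}$ and $h'_{e} \defeq 1$. This yields $x_{v} \in \GL(M)$ $(v \in S)$ with $u_{1,e}x_{e^{-}} \approx_{\epsilon} x_{e^{+}}$ for all $e \in E$. Consequently, \begin{displaymath}
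	\forall s \in \Sigma \ \forall v \in S \colon \qquad g_{s}(y_{v}x_{v}) \, \approx_{4\epsilon} \, y_{sv}x_{sv} .
\end{displaymath} As $\epsilon$ was arbitrary, Lemma~\ref{lemma:criterion} applies. \end{proof}

We turn to the converse. The next lemma is a version of~\cite[Lem.~4.8]{SchneiderIMRN} for convergence in measure.

\begin{lem}\label{lemma:measure} Let $M$ be a $\mathrm{II}_{1}$ factor and let $t \in (0,1)$. If $\GL(\aff(M))$ is amenable in the topology of convergence in measure, then the action of $\U(M)$ on $\Pro_{t}(M)$ is Eymard--Greenleaf amenable. \end{lem}

\begin{proof} Fix $p \in \Pro_{t}(M)$. For $a \in \GL(\aff(M))$, let $\rho(a) \in \Pro_{t}(M)$ be the range projection of $ap$. The map $\rho$ is $\U(M)$-equivariant. It suffices to show that $\rho$ is uniformly continuous for the right uniformity, because an invariant mean can then be pushed forward along $\rho$.

Let $a,h \in \GL(\aff(M))$, where $h = 1+b+c$ with $\Vert b \Vert < \delta$ and $\rk(c) < \delta$. Put $q \defeq \rho(a)$ and $q' \defeq \rho(ha)$. Then $(1-q')hq = 0$, that is, \begin{displaymath}
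	(1-q')q \, = \, -(1-q')bq - (1-q')cq .
\end{displaymath} The first summand has norm less than $\delta$. Hence the second has norm at most $1+\delta$, and its rank is less than $\delta$. Since $\tr(q) = \tr(q')$, it follows that \begin{displaymath}
	\Vert q - q' \Vert_{2} \, = \, \sqrt{2}\,\Vert (1-q')q \Vert_{2} \, \leq \, \sqrt{2}\left(\delta + (1+\delta)\sqrt{\delta}\right),
\end{displaymath} uniformly in $a$. \end{proof}

\begin{lem}\label{lemma:converse} Let $M$ be a $\mathrm{II}_{1}$ factor and let $t \in (0,1)$. If the action of $\U(M)$ on $\Pro_{t}(M)$ is Eymard--Greenleaf amenable, then $M$ has property~$\Gamma$. \end{lem}

\begin{proof} Let $\mu$ be an invariant mean on $\UCB(\Pro_{t}(M))$, extended linearly to complex-valued functions. For a projection $p \in M$, consider the bounded Lipschitz map \begin{displaymath}
	\xi_{p} \colon \, \Pro_{t}(M) \, \longrightarrow \, \mathcal{H}_{p} \defeq pL^{2}(M)(1-p), \quad q \, \longmapsto \, pq(1-p),
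\end{displaymath} and put $c_{p} \defeq \mu(\Vert \xi_{p}(\cdot) \Vert_{2}^{2})$.

Suppose first that $c_{p} = 0$ for every $p$. We have $\Vert pq - qp \Vert_{2}^{2} = 2\Vert \xi_{p}(q) \Vert_{2}^{2}$, and a non-negative function of mean zero has infimum zero. Thus, for every $\delta > 0$, every finite set of projections $\delta$-commutes with some $q \in \Pro_{t}(M)$. The projections span a norm-dense subspace of $M$, so Remark~\ref{remark:gamma}(2) shows that $M$ has property~$\Gamma$.

Now suppose that $c_{p} > 0$ for some $p$. The factor $pMp$ acts normally on $\mathcal{H}_{p}$ by left multiplication, and \begin{displaymath}
	\phi(T) \, \defeq \, c_{p}^{-1}\mu(\langle T\xi_{p}(\cdot),\xi_{p}(\cdot) \rangle) \qquad (T \in \B(\mathcal{H}_{p}))
\end{displaymath} defines a state. If $u \in \U(pMp)$ and $\tilde{u} \defeq u + 1 - p \in \U(M)$, then $\xi_{p}(\tilde{u}q\tilde{u}^{\ast}) = u\xi_{p}(q)$ for all $q \in \Pro_{t}(M)$. By invariance of $\mu$, we get $\phi(u^{\ast}Tu) = \phi(T)$ for all $T \in \B(\mathcal{H}_{p})$. So $pMp$ has a hypertrace, and $M$ has property~$\Gamma$ by parts~(4) and~(3) of Remark~\ref{remark:gamma}. \end{proof}

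\begin{thm}\label{theorem:main} Let $M$ be a $\mathrm{II}_{1}$ factor and let $t \in (0,1)$. The following are equivalent. \begin{itemize}
	\item[$(1)$] $M$ has property~$\Gamma$.
	\item[$(2)$] $\GL(\aff(M))_{\rk}$ is extremely amenable.
	\item[$(3)$] $\GL(\aff(M))_{\rk}$ is amenable.
	\item[$(4)$] $\GL(\aff(M))$ is amenable in the topology of convergence in measure.
	\item[$(5)$] The action of $\U(M)$ on $\Pro_{t}(M)$ is Eymard--Greenleaf amenable.
\end{itemize} If these conditions hold, then $\GL(\aff(M))$ is extremely amenable in the topology of convergence in measure, too. \end{thm}

\begin{proof} Theorems~\ref{theorem:amenable} and~\ref{theorem:whirly} give (1)$\Longrightarrow$(2), and (2)$\Longrightarrow$(3) is clear. Amenability and extreme amenability both pass to coarser group topologies, so Remark~\ref{remark:measure} yields (3)$\Longrightarrow$(4) as well as the final assertion. The implications (4)$\Longrightarrow$(5) and (5)$\Longrightarrow$(1) are Lemmas~\ref{lemma:measure} and~\ref{lemma:converse}. \end{proof}

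We close by returning to group von Neumann algebras, the setting of~\cite{SchneiderIMRN}.

\begin{cor}\label{corollary:groups} The group $\GL(\aff(\vN(G)))_{\rk}$ is extremely amenable if $G$ is \begin{itemize}
	\item[$(1)$] a non-trivial countable amenable ICC group,
	\item[$(2)$] the direct product of a group as in~$(1)$ with an arbitrary ICC group, or
	\item[$(3)$] Thompson's group $F$.
\end{itemize} On the other hand, there is an inner amenable non-trivial ICC group $G$ for which $\GL(\aff(\vN(G)))_{\rk}$ is not amenable. \end{cor}

\begin{proof} In case~(1), the factor $\vN(G)$ is hyperfinite~\cite{Connes76} and so has property~$\Gamma$. Case~(2) follows, since property~$\Gamma$ passes from a tensor factor to the tensor product. The factor $\vN(F)$ has property~$\Gamma$ by a theorem of Jolissaint~\cite{Jolissaint}. Vaes~\cite{Vaes} constructed an inner amenable ICC group whose von Neumann algebra is a $\mathrm{II}_{1}$ factor without property~$\Gamma$. Now apply Theorem~\ref{theorem:main}. \end{proof}

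\begin{remark} The intertwiners built from Lemma~\ref{lemma:telescope} are not unitary, even if the given operators are. Our method therefore leaves open whether the unitary group of the hyperfinite $\mathrm{II}_{1}$ factor is amenable in the rank topology. For a non-injective $\mathrm{II}_{1}$ factor, the unitary group is already non-amenable in the coarser strong operator topology~\cite{Harpe}. \end{remark}

\end{document}
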